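\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp Time Regularity in Gradient Estimates for Parabolic Systems from Composite Material}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the regularity in time that is needed for $W^{1,\infty}$ and piecewise $C^{1,\gamma}$ estimates, independent of the distance between the interfaces, for divergence form parabolic systems whose coefficients are piecewise $C^\gamma$ in space. The coefficients may be merely measurable in time. We only require continuity of the law relating the two one-sided gradients on each interface and, for systems, of one normalized block of coefficients. The gradient is bounded when these have a square Dini modulus in time, and this condition on the modulus cannot be weakened. The gradient is piecewise $C^\gamma$, with no loss of exponent, exactly when the law is $C^{\gamma/2}$ in time.
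\end{abstract}

\section{Introduction and Main Results}\label{sec1}

This paper concerns the regularity in time required by gradient estimates for parabolic systems which model composite material. The coefficients of such systems jump across interfaces that may be very close to one another, and one asks for bounds which do not deteriorate as the interfaces approach. Following the computations of Babu\v{s}ka et al.\ \cite{basl} and the study of two touching disks by Bonnetier and Vogelius \cite{bv}, such bounds were proved for elliptic equations by Li and Vogelius \cite{lv} and for elliptic systems by Li and Nirenberg \cite{ln}. H.~Li and Y.Y.~Li \cite[Theorem 1.1]{ll} treated parabolic systems with $C^{1,\alpha}$ interfaces and coefficients piecewise $C^\mu$ in $x$ and smooth in $t$. They obtained a gradient bound, and a piecewise H\"older estimate of the gradient with any exponent below $\min\{\mu,\frac{\alpha}{2(1+\alpha)}\}$; see also \cite{fknn}.

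The strongest results in the literature known to us are those of Dong and Xu \cite{dx2}, which build on \cite{d,dx1} and were extended to systems of higher order in \cite{dlx}. They allow moving interfaces. They bound the gradient when the coefficients and data have piecewise Dini mean oscillation in $(x,t)$, and they reach the exponent $\min\{\mu,\frac{\alpha}{1+\alpha}\}$ when these are piecewise H\"older continuous in $(x,t)$.

In the absence of interfaces, interior Schauder estimates need no regularity in $t$ at all; see \cite{br,lie2,dz}. It is natural to ask whether the same holds for composites. We show that it does not, and we find the threshold for each of the two estimates of \cite{ll}.

We state the results locally. Write $z=(x,t)$, $x=(x',x_n)\in\R^n$, $n\ge1$, and
\[
Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0],\qquad Q_r=Q_r(0).
\]
Let $Q_r'$ be the corresponding cylinder in $(x',t)$, and $D'=D_{x'}$. The distance from $(x,t)$ to $(y,s)$ is $|x-y|+|t-s|^{1/2}$, and $C^{\gamma,\gamma/2}$ is the H\"older space for this distance. We consider
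\begin{equation}\label{sys}
u_t-D_\alpha\big(A^{\alpha\beta}(x,t)D_\beta u\big)=-D_\alpha g^\alpha+f\qquad\text{in }Q_1,
\end{equation}
where $u$ takes values in $\R^N$ and the $A^{\alpha\beta}$ are real $N\times N$ matrices. A weak solution is a distributional solution in $L^\infty_tL^2_x\cap L^2_tH^1_x$. Fix $0<\gamma<1$ and $\lambda,\Lambda>0$. We assume the following.

\begin{itemize}
\item[(a)] The interfaces are $\Gamma_j=\{x_n=h_j(x',t)\}\cap Q_1$, where $h_1<\dots<h_L$ on $Q_1'$ and
\[
\|D'h_j\|_{C^{\gamma,\gamma/2}}\le\Lambda,\qquad |h_j(x',t)-h_j(x',s)|\le\Lambda|t-s|^{\frac{1+\gamma}2}.
\]
The layers are $\Omega_j=\{h_j<x_n<h_{j+1}\}\cap Q_1$, $0\le j\le L$, with $h_0=-\infty$ and $h_{L+1}=\infty$.
\item[(b)] In $\Omega_j$ we have $A=A_j$ and $g=g_j$, where $A_j,g_j$ are measurable on $Q_1$ and, for every $t$,
\[
\|A_j(\cdot,t)\|_{C^\gamma(B_1)}\le\Lambda,\qquad\|g_j(\cdot,t)\|_{C^\gamma(B_1)}\le\mathcal G.
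\]
Moreover $f\in L^q(Q_1)$ with $q=\frac{n+2}{1-\gamma}$.
\item[(c)] For every $t$ and every $\xi\in H^1_0(B_1;\R^N)$,
\[
\int A^{\alpha\beta}(x,t)D_\beta\xi\cdot D_\alpha\xi\,dx\ge\lambda\int|D\xi|^2dx.
\]
\end{itemize}

Condition (c) is the weak parabolicity of \cite{ll}, which covers linear elasticity. For a unit vector $\nu$ and $p\in\R^{N\times n}$, put
\[
A^{\nu\nu}=\nu_\alpha\nu_\beta A^{\alpha\beta},\qquad\nu\cdot Ap=\nu_\alpha A^{\alpha\beta}p_\beta,\qquad \nu\cdot g=\nu_\alpha g^\alpha.
\]
By (c), $A_j^{\nu\nu}\xi\cdot\xi\ge\lambda|\xi|^2$ in $\Omega_j$, up to the adjacent interfaces. Positive definiteness of a matrix is always meant in this sense; no symmetry is assumed.

Let $\nu=\nu_j(z)$ be the upward spatial unit normal at $z\in\Gamma_j$. If $p$ is the gradient just below $\Gamma_j$, then continuity of $u$ and of the flux force the gradient just above to be $R_jp+J_j$, where
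\begin{equation}\label{RJ}
\begin{split}
R_jp&=p-\big[(A_j^{\nu\nu})^{-1}\,\nu\cdot(A_j-A_{j-1})p\big]\otimes\nu,\\
J_j&=\big[(A_j^{\nu\nu})^{-1}\,\nu\cdot(g_j-g_{j-1})\big]\otimes\nu.
\end{split}
\end{equation}
We call $(R_j,J_j)$ the \emph{refraction law}. We also put
\[
S_j=A_j^{\nu\nu}/\tr A_j^{\nu\nu}\qquad\text{on }\Gamma_j.
\]
We regard $R_j,J_j,S_j$ as functions of $(x',t)$. Such a function $F$ has \emph{modulus $\omega$ in time} if $|F(x',t)-F(x',s)|\le\omega(|t-s|)$. Our only assumption on the time dependence of $A$ and $g$ is the following.

\begin{itemize}
\item[(d)] There are bounded nondecreasing functions $\omega,\sigma\ge0$, with $\omega(0+)=0$, such that
\begin{itemize}
\item[$\bullet$] $R_j$ and $S_j$ have modulus $\omega$ in time;
\item[$\bullet$] $R_j$ has modulus $\sigma$, and $J_j$ has modulus $\mathcal G\sigma$, in time.
\end{itemize}
\end{itemize}

The function $\sigma$ need not vanish at $0$. If it is a large constant, the second condition is void. For a scalar equation $S_j\equiv1$, and we may take $\omega\le\sigma$. If $A_j=a_j(x,t)I$, the conditions on $R_j$ and $S_j$ restrict only the ratio $a_{j-1}/a_j$ on $\Gamma_j$.

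Unless stated otherwise, $C$ denotes constants depending only on $n,N,L,\gamma,\lambda,\Lambda,\omega,\sigma$. In particular they do not depend on the distances between the interfaces. Put
\[
\mathcal M=\|u\|_{L^2(Q_1)}+\|f\|_{L^q(Q_1)}+\mathcal G.
\]
Our first result is the gradient bound.

\begin{theorem}\label{thm1}
Assume {\rm(a)--(d)} and
\begin{equation}\label{dini}
\int_0^1\frac{\omega(s)\sigma(s)}{s}\,ds<\infty.
\end{equation}
Then every weak solution of \eqref{sys} satisfies
\[
\|u\|_{L^\infty(Q_{1/2})}+\|Du\|_{L^\infty(Q_{1/2})}\le C\mathcal M.
\]
\end{theorem}

For $\sigma=\omega$, \eqref{dini} is the square Dini condition. It admits $\omega(s)=|\log s|^{-b}$ for $b>\frac12$, whereas the Dini condition requires $b>1$. For constant $\sigma$, the theorem says that $g$ may be merely measurable in $t$ when $\omega$ is Dini.

The second result characterizes the H\"older continuity of the gradient. Call a solution \emph{regular at} $z_0\in\Gamma_j$ if, in a neighborhood of $z_0$ and for almost every $t$, $Du(\cdot,t)$ is $C^\gamma$ on each side of $\Gamma_j$, with norms bounded independently of $t$.

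\begin{theorem}\label{thm2}
Assume {\rm(a)--(d)}.
\begin{itemize}
\item[\rm(i)] If $\sigma(s)=\Lambda s^{\gamma/2}$ for $s\le1$, then every weak solution of \eqref{sys} satisfies
\[
\|u\|_{L^\infty(Q_{1/2})}+\max_j\|Du\|_{C^{\gamma,\gamma/2}(\Omega_j\cap Q_{1/2})}\le C\mathcal M.
\]
\item[\rm(ii)] Conversely, let $\sigma$ be arbitrary, and let $z_0\in\Gamma_j\cap Q_{1/2}$ with $t_0<0$. Suppose that every solution near $z_0$ of the system with $f=g=0$ is regular at $z_0$. Then $R_j$ is $C^{\gamma/2}$ in time near $z_0$. If in addition one solution of \eqref{sys} is regular at $z_0$, then $J_j$ is $C^{\gamma/2}$ in time near $z_0$, after modification on a null set of times.
\end{itemize}
\end{theorem}

The third result shows that \eqref{dini} is sharp, and that for systems the assumption on $S_j$ cannot be dropped from either theorem.

\begin{theorem}\label{thm3}
Let $n=L=1$, $h_1=0$ and $f=0$. In each of the following cases there are $A_j,g_j$ independent of $x$ and satisfying {\rm(b), (c)}, and a weak solution of \eqref{sys} whose gradient is unbounded in every $Q_r$.
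\begin{itemize}
\item[\rm(i)] $N=1$, and {\rm(d)} holds with any prescribed concave $\omega\le\sigma$ for which \eqref{dini} fails. If $\sigma=\omega$, one can take $g=0$.
\item[\rm(ii)] $N=2$, $g=0$, and $R_1$ is independent of $t$.
\end{itemize}
\end{theorem}

We now return to the setting of \cite{ll}. There a bounded domain $D$ is divided into subdomains $D_m$ with $C^{1,\alpha}$ boundaries. As in \cite[Section 5]{ll}, this means that after a rotation and a fixed dilation the subdomains are locally the layers between ordered graphs.

\begin{corollary}\label{cor}
Let $0<\alpha,\mu<1$ and $\gamma=\min\{\mu,\alpha\}$. Let $A$ be weakly parabolic in $D\times(0,T)$, and let $f$ be bounded. Suppose that $A$ and $g$ are measurable in $t$, and bounded in $C^\mu(D_m)$ uniformly in $t$. On the interfaces, let $\mathcal A$ consist of $A_\pm^{\nu\nu}$ and $\nu\cdot(A_+-A_-)$, and let $\psi=\nu\cdot(g_+-g_-)$. The following hold for weak solutions on interior subcylinders, with bounds independent of the distances between the interfaces.
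\begin{itemize}
\item[\rm(i)] If $\mathcal A$ has a Dini modulus in $t$, or if $\mathcal A$ and $\psi$ have a square Dini modulus in $t$, then $u$ and $Du$ are bounded.
\item[\rm(ii)] If $\mathcal A$ and $\psi$ are $C^{\gamma/2}$ in $t$, then $Du$ is $C^{\gamma,\gamma/2}$ in each $D_m$.
\end{itemize}
\end{corollary}

\begin{remark}
The exponent $\min\{\mu,\alpha\}$ is optimal. For $\mu$, consider $u'=1/a(x)$ in one dimension. For $\alpha$, take a scalar isotropic equation with two different constant conductivities. The proof of Theorem \ref{thm2}(ii) gives a solution for which the jump of $Du$ is a nonvanishing multiple of the normal, so $Du$ is no smoother than the normal.
\end{remark}

\begin{remark}
The H\"older estimate in \cite[Theorem 1.1]{ll}, whose proof is written out there for $f=g=0$, is stated for $g$ merely continuous in $t$. By Theorem \ref{thm2}(ii) it needs an additional hypothesis on $\psi$, already for the heat operator. The gradient bound stated there does hold for such $g$, by Corollary \ref{cor}(i).
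\end{remark}

\begin{remark}
Theorem \ref{thm2}(ii) presupposes, through (d), that $R_j$ is continuous. We do not know whether this can be removed for scalar equations. We do not treat boundary estimates, nor Dini continuity in $x$, which is allowed in the gradient bound of \cite{dx2}.
\end{remark}

Several ingredients come from earlier work. The maps $R_j$ correspond to the transformations $T^{(m)}$ of \cite{ln,ll}, and the near parallelism of neighboring interfaces is from \cite{lv}. We combine the iteration of Caffarelli \cite{caf} with a blow-up argument in the manner of Simon \cite{sim}, and we use a regularized distance as in Lieberman \cite{lie1}. Square Dini conditions appear for elliptic equations in Maz'ya and McOwen \cite{mm}. Here the square arises because the first order effect of a time dependent refraction law on the gradient is a bounded operator on $L^\infty$ (Lemma \ref{corr}). Counterexamples for coefficients measurable in both $x$ and $t$ in one dimension are due to Krylov \cite{kr}; those of Theorem \ref{thm3} have a single jump in $x$.

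Section \ref{sec2} collects the $L^2$ estimates and freezes the coefficients at a point. Laminar systems are studied in Section \ref{sec3}, and Section \ref{sec4} contains the perturbation argument. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec5}, \ref{sec6} and \ref{sec7}, respectively.

\section{Preliminary Results}\label{sec2}

\subsection{$L^2$ Estimates}

We write
\[
\|F\|_\rho=\Big(\frac1{|Q_\rho|}\int_{Q_\rho}|F|^2\Big)^{1/2}.
\]
Weak solutions of
\begin{equation}\label{veq}
v_t-\Div(ADv)=\Div G+f
\end{equation}
satisfy, for bounded $A$ with (c), the Caccioppoli and Poincar\'e inequalities
\begin{align}
\|Dv\|_\rho&\le C\big(\rho^{-1}\|v\|_{2\rho}+\|G\|_{2\rho}+\rho\|f\|_{2\rho}\big),\label{cacc}\\
\|v-(v)_{Q_\rho}\|_\rho&\le C\rho\big(\|Dv\|_\rho+\|G\|_\rho+\rho\|f\|_\rho\big),\label{poin}
\end{align}
where $(v)_{Q_\rho}$ is the mean; see \cite[Section 3]{ll} and \cite[Section 3]{d}. We normalize $\mathcal M\le1$. The local energy inequality then gives
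\begin{equation}\label{start}
\|Du\|_{L^2(Q_{3/4})}+\operatorname*{ess\,sup}_{-1/4<t\le0}\|u(\cdot,t)\|_{L^2(B_{1/2})}\le C.
\end{equation}
Hence a bound for $u$ in $Q_{1/2}$ follows from one for $Du$.

\subsection{Freezing at a Point}

Fix a point of $Q_{1/2}$, translate it to the origin, and choose $j_0$ with $0\in\overline\Omega_{j_0}$. We only use radii $\rho\le\rho_0$, where $\rho_0$ is a small constant depending on $n,N,\gamma,\lambda,\Lambda$. By H\"older's inequality, $\rho\|f\|_\rho\le C\rho^\gamma$.

Call $\Gamma_j$ \emph{active at scale $\rho$} if it meets $Q_\rho$. Since the interfaces are ordered, the active ones are those with $b<j\le a$, for some $b\le j_0\le a$. For interfaces active at scale $\rho_0$, put $z_j(t)=(0',h_j(0',t),t)$ and $z_j=z_j(0)$.

Exchanging $j$ and $j-1$ in \eqref{RJ} gives $R_j^{-1}$, so $R_j^{\pm1}$ are bounded. For $p\in\R^{N\times n}$ we can therefore define $p_j$ and $p_j^*$ by
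\begin{equation}\label{chain}
\begin{aligned}
p_{j_0}&=p,& p_j&=R_j(z_j)p_{j-1},\\
p^*_{j_0}&=0,& p_j^*&=R_j(z_j)p^*_{j-1}+J_j(z_j).
\end{aligned}
\end{equation}
We set $\bp=\sum_jp_j\one_{\Omega_j}$ and $\bp^*=\sum_jp_j^*\one_{\Omega_j}$. Then
\begin{equation}\label{C0}
C_0^{-1}|p|\le|p_j|\le C_0|p|,\qquad|p_j^*|\le C.
\end{equation}
The corresponding frozen fluxes are
\[
F_j(t)=A_j(0,t)p_j,\qquad F_j^*(t)=A_j(0,t)p_j^*-g_j(0,t).
\]
Finally, let $\kappa=\frac{\gamma}{2(1+\gamma)}$ and
\[
\omega_*(\rho)=\omega(\rho^2)+\rho^\kappa,\quad \sigma_*(\rho)=\sigma(\rho^2)+\rho^\kappa,\quad
\eta_0(\rho)=\rho^\gamma+\min\{\omega(\rho^2),\sigma(\rho^2)\}.
\]

\begin{lemma}\label{freeze}
Let $\Gamma_j$, $b<j\le a$, be the interfaces active at scale $\rho\le\rho_0$, and suppose $b<a$. Put
\[
\nu=\nu_a(z_a),\qquad m(t)=\tr A_a^{\nu\nu}(0,t),\qquad B_i=A_i^{\nu\nu}(0,0)/m(0).
\]
For $b<j\le a$, $b\le i\le a$ and $(x',t)\in Q_\rho'$ we have the following.
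\begin{itemize}
\item[\rm(i)] $|h_j(x',t)|\le C\rho$, $|\nu_j(x',t)-\nu|\le C\rho^{2\kappa}$, and
\[
|h_j(x',t)-h_j(0)-D'h_a(0)\cdot x'|\le C\rho^{1+2\kappa}.
\]
\item[\rm(ii)] $C^{-1}\le m(t)\le C$, the $B_i$ are bounded and uniformly positive definite, and
\[
|A_i^{\nu\nu}(0,t)-m(t)B_i|\le C\omega_*(\rho).
\]
\item[\rm(iii)] With $\nu_j=\nu_j(x',t)$,
\begin{align*}
|\nu_j\cdot(F_j-F_{j-1})(t)|&\le C\eta_0(\rho)|p|,\\
|\nu_j\cdot(F^*_j-F^*_{j-1})(t)|&\le C\big(\rho^\gamma+\sigma(\rho^2)\big).
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first bound holds because $h_j$ is Lipschitz for the parabolic distance. For $|x'|\le\frac14$,
\[
0\le(h_a-h_j)(x',0)\le C\rho+(D'h_a-D'h_j)(0)\cdot x'+C|x'|^{1+\gamma}.
\]
Minimizing over $|x'|=\rho^{1/(1+\gamma)}$ gives $|(D'h_a-D'h_j)(0)|\le C\rho^{2\kappa}$. The other two bounds follow from this and (a).

(ii) Evaluating at $z_j(t)$ instead of $(0,t)$, and using $\nu_j$ instead of $\nu$, changes the coefficients by $O(\rho^{2\kappa})$. This gives the first two assertions when $\rho_0$ is small. It also shows that $A_a^{\nu\nu}(0,t)/m(t)$ oscillates by at most $C\omega_*(\rho)$ for $|t|<\rho^2$, by the assumption on $S_a$. The same holds for $(A_j^{\nu\nu})^{-1}A_{j-1}^{\nu\nu}(0,t)$, by the assumption on $R_j$, because
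\[
R_j(c\otimes\nu_j)=\big[(A_j^{\nu_j\nu_j})^{-1}A_{j-1}^{\nu_j\nu_j}c\big]\otimes\nu_j.
\]
The matrix $A_i^{\nu\nu}(0,t)/m(t)$ is a product of these matrices, and (ii) follows.

(iii) At a point $z\in\Gamma_j$, \eqref{RJ} gives, for all $p^\pm$,
\[
\nu_j\cdot\big[(A_jp^+-g_j)-(A_{j-1}p^--g_{j-1})\big]=\nu_j\cdot A_j\big(p^+-R_jp^--J_j\big).
\]
Take $z=(x',h_j(x',t),t)$, $p^+=p_j^*$ and $p^-=p^*_{j-1}$. By (a) and (b), $R_j$ and $J_j$ are $C^\gamma$ in $x'$. So by \eqref{chain} and (d) the right side is $O(\rho^\gamma+\sigma(\rho^2))$. Replacing $z$ by $(0,t)$ in $A$ and $g$ costs $O(\rho^\gamma)$. This proves the second bound. The first is proved in the same way, with $g=0$.
\end{proof}

\section{Estimates for Laminar Systems}\label{sec3}

Laminar systems were first studied by Chipot, Kinderlehrer and Vergara-Caffarelli \cite{ck}. Those which arise here are only measurable in $t$.

\subsection{A Liouville Theorem}

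\begin{prop}\label{liou}
Let $\bar A=\bar A(x_n,t)$ be bounded and measurable in $\R^n\times(-\infty,0]$, and satisfy {\rm(c)} on $\R^n$ for almost every $t$. Suppose that either $\bar A$ is independent of $x_n$, or
\[
\bar A^{nn}=m(t)B(x_n),
\]
where $m$ is scalar, $C^{-1}\le m\le C$, and $B$ is bounded and uniformly positive definite. Let $0<\gamma'<1$. Then the gradients of the solutions of $v_t=\Div(\bar ADv)$ in $\R^n\times(-\infty,0]$ with
\[
\sup_{\rho\ge1}\rho^{-\gamma'}\|Dv\|_\rho<\infty
\]
form a space of dimension at most $nN$.
\end{prop}

\begin{proof}
{\bf Step 1.} Let $w(y,t)$ solve $w_t=m(t)(Bw_y)_y$ in $\R\times(-\infty,0]$, and suppose that $\|w\|_\rho=O(\rho^s)$ as $\rho\to\infty$, with $s<2$. We claim that
\begin{equation}\label{1d}
w=c_1+\int_0^yB^{-1}c_2
\end{equation}
for constant vectors $c_1,c_2$. Since $B^{-1}$ is uniformly positive definite, a function of this form is constant if $s<1$, and vanishes if $s<0$.

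By a change of the time variable we may assume $m=1$. We then have the known estimate (cf.\ \cite[Section 3]{d})
\begin{equation}\label{wt}
\|w_t\|_\rho\le C\rho^{-2}\|w\|_{4\rho}.
\end{equation}
To see it, mollify in $t$, so that $w_t$ is also a solution, and let $\zeta$ be a standard cutoff for $Q_\rho\subset Q_{2\rho}$. The energy inequality for $w_t$ with cutoff $\zeta^2$ gives $\|\zeta^2w_{ty}\|_{L^2}\le C\rho^{-1}\|\zeta w_t\|_{L^2}$. Hence
\[
\int\zeta^2|w_t|^2=-\int Bw_y\cdot(\zeta^2w_t)_y\le C\rho^{-1}\|w_y\|_{L^2(Q_{2\rho})}\|\zeta w_t\|_{L^2},
\]
and \eqref{wt} follows from \eqref{cacc}.

Iterating \eqref{wt} gives $\|\partial_t^kw\|_\rho=O(\rho^{s-2k})$. Thus $\int_{Q_\rho}|\partial_t^kw|^2\to0$ for large $k$, so that $\partial_t^kw=0$. Let $k\ge0$ be least with $\partial_t^{k+1}w=0$. Then $\partial_t^kw$ is a stationary solution, hence of the form \eqref{1d}. If $k\ge1$, it vanishes because $s-2k<0$, contrary to the choice of $k$. So $k=0$, and the claim is proved.

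{\bf Step 2.} Suppose $\bar A^{nn}=mB$. By difference quotients and \eqref{cacc}, every derivative $w$ of $v$ of order $k\ge1$ in $x'$ is a solution, with $\|w\|_\rho=O(\rho^{1+\gamma'-k})$. As above, these derivatives vanish for large $k$. A nonzero one of maximal order is independent of $x'$, and so solves the equation of Step 1. It follows that $k=1$ and that $w$ is constant. Thus $D'v$ is a constant element of $\R^{N\times(n-1)}$.

If $D'v=0$, then $v$ itself solves the equation of Step 1, and $\|v\|_\rho=O(\rho^{1+\gamma'})$ by \eqref{poin}. So $Dv$ is determined by $c_2\in\R^N$. The dimension is therefore at most $N(n-1)+N$.

If $\bar A$ is independent of $x_n$, we differentiate in all space directions. A nonzero derivative of maximal order is independent of $x$, hence constant, and its order must be one. So $Dv$ is constant.
\end{proof}

\subsection{A Source on a Single Interface}

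The next lemma requires no continuity of the source.

\begin{lemma}\label{corr}
Let $B=B_\pm$ for $\pm y>0$, where the $B_\pm$ are constant, bounded and uniformly positive definite. Let $C^{-1}\le m(t)\le C$ and $\psi\in L^\infty(-r^2,0;\R^N)$. There is a continuous function $\phi(y,t)$, depending linearly on $\psi$, such that
\[
\phi_t-m(t)(B\phi_y)_y=\psi(t)\delta_0(y)\qquad\text{in }\R\times(-r^2,0]
\]
and, for $|y|\le\rho\le r$ and $|t|\le\rho^2$,
\begin{equation}\label{phiy}
|\phi_y(y,t)|\le C\sum_{i\ge0}2^{-i}\sup\big\{|\psi(s)|:\ |s|^{1/2}<\min\{2^i\rho,r\}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
The square roots $B_\pm^{1/2}=\frac1\pi\int_0^\infty s^{-1/2}B_\pm(s+B_\pm)^{-1}ds$ are uniformly positive definite, since the integrand is positive definite. Define
\[
\Theta(y,\tau)=\frac1{\sqrt{\pi\tau}}\exp\Big(-\frac{y^2}{4\tau}B_\pm^{-1}\Big)\big(B_+^{1/2}+B_-^{1/2}\big)^{-1},\qquad\pm y\ge0.
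\]
This function solves $\Theta_\tau=B_\pm\Theta_{yy}$ on each side. It is continuous across $y=0$, and $\Theta_y(0\pm,\tau)=0$. Moreover $\int_\R\Theta\,dy=I$. So $\Theta$ is a fundamental solution with pole at $y=0$, and we take
\[
\phi(y,t)=\int_{-r^2}^t\Theta\Big(y,\int_s^tm\Big)\psi(s)\,ds.
\]
We have $|\Theta_y|\le C|y|\tau^{-3/2}e^{-y^2/(C\tau)}$, and the integral of this bound over $\tau>0$ is independent of $y\neq0$. This accounts for the times $|s|<4\rho^2$. For $i\ge2$, the kernel has integral at most $C2^{-i}$ over $4^{i-1}\rho^2\le|s|<4^i\rho^2$. This gives \eqref{phiy}.
\end{proof}

\section{A Perturbation Lemma}\label{sec4}

From now on $\gamma'=\frac{1+\gamma}2$, and $C_0$ is the constant in \eqref{C0}.

\begin{lemma}\label{pert}
For every $\delta>0$ there is $K\ge\max\{2,\rho_0^{-1}\}$, depending only on $\delta$ and the parameters in $C$, with the following property. Let $r\le K^{-2}$, and let $v$ solve \eqref{veq} in $Q_{Kr}$, with
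\[
\|Dv\|_\rho\le(\rho/r)^{\gamma'}\quad\text{for }r\le\rho\le Kr,\qquad\|G\|_{Kr}+r\|f\|_{Kr}\le K^{-n-3}.
\]
Then there is $p$ with $|p|\le C_0$ and $\|Dv-\bp\|_r\le\delta$.
\end{lemma}

\begin{proof}
Suppose that the assertion fails for $K=k\to\infty$, with radii $r_k\le k^{-2}$ and systems satisfying (a)--(d) with the same parameters. We pass to subsequences freely.

{\bf Step 1: the limit system.} Let $v_k(x,t)=r_k^{-1}v(r_kx,r_k^2t)$, normalized to have mean zero in $Q_1$. Let $A^k$ be the correspondingly rescaled coefficients. The rescaled data tend to zero in $L^2_{\rm loc}$. By \eqref{poin} and the Aubin--Lions lemma, $v_k\to\bar v$ strongly and $Dv_k\rightharpoonup D\bar v$ weakly in $L^2_{\rm loc}(\R^n\times(-\infty,0])$. Moreover $\|D\bar v\|_\rho\le\rho^{\gamma'}$ for $\rho\ge1$.

We may assume that $j_0$, and the indices $b,a$ at scale $kr_k\le1/k$, do not depend on $k$. If $b<a$, we may also assume that the vectors $\nu$ of Lemma \ref{freeze} converge, and we call the limit $\nu$. By (a) and Lemma \ref{freeze}(i), each rescaled interface either leaves every compact set or converges locally uniformly to a hyperplane $\{\nu\cdot x=y_j\}$. So the layers converge to parallel slabs, some of which may be empty. If $b=a$, there is one slab, the whole space.

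Let $\tilde A^k$ be equal to $A_j(0,r_k^2t)$, for the $k$th system, on the $j$th limit slab. Then $A^k-\tilde A^k\to0$ boundedly and almost everywhere. Let $\bar A$ be the weak-$*$ limit of $\tilde A^k$, and hence of $A^k$. It satisfies (c) for almost every $t$, since (c) is linear in $A$. If $b=a$, it is independent of $x$. If $b<a$, it depends only on $(\nu\cdot x,t)$, and Lemma \ref{freeze}(ii) gives $\bar A^{\nu\nu}=m(t)B(\nu\cdot x)$. So Proposition \ref{liou} applies after a rotation.

If a test function $\varphi$ is supported in one open slab, then $\tilde A^k$ is independent of $x$ on its support, and
\[
\int A^kDv_k\,\varphi=-\int\tilde A^kv_k\,D\varphi+o(1)\longrightarrow-\int\bar A\,\bar v\,D\varphi=\int\bar AD\bar v\,\varphi.
\]
Since $A^kDv_k$ is bounded in $L^2_{\rm loc}$, it converges weakly to $\bar AD\bar v$. Thus $\bar v_t=\Div(\bar AD\bar v)$.

{\bf Step 2: piecewise linear solutions.} We may assume that the linear maps $p\mapsto p_j$ in \eqref{chain} converge. In the limit $p_j-p_{j-1}$ has the form $c_j\otimes\nu$. So there is a continuous function $\ell_p(x)$ with $\ell_p(0)=0$ and gradient $p_j$ in the $j$th slab. We have $|D\ell_p|\ge C_0^{-1}|p|$, and the rescaled fields $\bp$ converge to $D\ell_p$ in $L^2_{\rm loc}$.

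If $b<a$, the field $\tilde A^kD\ell_p$ depends only on $(\nu\cdot x,t)$. By Lemma \ref{freeze}(i) and (iii), its normal component differs from a function of $t$ by $o(1)$, locally uniformly. If $b=a$, the field depends only on $t$. In both cases
\begin{equation}\label{Hk}
\Div(A^kD\ell_p)=\Div H_k,\qquad H_k\to0\text{ in }L^2_{\rm loc}.
\end{equation}
In particular the $\ell_p$ solve the limit system. Their gradients form a space of dimension $nN$. By Proposition \ref{liou}, $\bar v=\ell_p+\text{const}$ for some $p$, and $\|D\bar v\|_1\le1$ gives $|p|\le C_0$.

{\bf Step 3: conclusion.} By \eqref{Hk}, $v_k-\bar v$ solves \eqref{veq} with coefficients $A^k$ and with data tending to zero in $L^2(Q_2)$. It also tends to zero in $L^2(Q_2)$. So \eqref{cacc} gives $\|Dv_k-D\ell_p\|_1\to0$, a contradiction.
\end{proof}

We iterate the lemma along a family of approximate solutions. Different families will be used in Sections \ref{sec5} and \ref{sec6}.

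\begin{prop}\label{iter}
There are constants $\theta,\epsilon_0,\rho_1\in(0,1)$ and $K\ge2$, depending only on the parameters in $C$, with the following property. Let $0\le\underline r<\bar r\le\rho_1$. Let $W_p$ depend linearly on $p$ and be a weak solution of $\partial_tW_p-\Div(ADW_p)=\Div G_p$ in $Q_{\bar r}$, with
\begin{equation}\label{family}
\|DW_p-\bp\|_\rho\le\epsilon_0|p|,\qquad\|G_p\|_\rho\le\eta(\rho)|p|\qquad\text{for }\underline r<\rho\le\bar r.
\end{equation}
Let $v$ solve \eqref{veq} in $Q_{\bar r}$. Put $d(\rho)=\|G\|_\rho+\rho\|f\|_\rho$ and $r_k=\theta^k\bar r/K$. For every $p^{(0)}$ there are $p^{(1)},p^{(2)},\dots$ such that the quantities
\[
M_k=\sup_{r_k\le\rho\le\bar r}\Big(\frac{r_k}\rho\Big)^{\gamma'}\|D(v-W_{p^{(k)}})\|_\rho,\qquad e_k=d(Kr_k)+\eta(Kr_k)|p^{(k)}|
\]
satisfy, as long as $r_{k+1}>\underline r$,
\begin{equation}\label{rec}
M_{k+1}\le\tfrac12\theta^\gamma M_k+Ce_k,\qquad|p^{(k+1)}-p^{(k)}|\le C_0M_k+Ce_k.
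\end{equation}
Consequently, as long as $r_k>\underline r$,
\begin{equation}\label{gron}
M_k+|p^{(k)}|\le C\exp\Big(C\sum_{i<k}\eta(Kr_i)\Big)\Big(M_0+|p^{(0)}|+\sum_{i<k}d(Kr_i)\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $C_1=1+C_0(C_0+1)$. Choose $\theta$ with $C_1\theta^{\gamma'}\le\frac12\theta^\gamma$, and set $\epsilon_0=\theta^{\gamma'}$ and $\delta=\theta^{\gamma'+(n+2)/2}$. Take $K$ from Lemma \ref{pert}, and $\rho_1=1/K$.

Given $p^{(k)}$, put $M=M_k+K^{n+3}e_k$. If $M=0$, we keep $p^{(k+1)}=p^{(k)}$. Otherwise Lemma \ref{pert}, applied to $(v-W_{p^{(k)}})/M$ with $r=r_k$, gives $p$ such that
\[
|p|\le C_0M,\qquad\|D(v-W_{p^{(k)}})-\bp\|_{r_k}\le\delta M.
\]
Set $p^{(k+1)}=p^{(k)}+p$. For $r_k\le\rho\le\bar r$,
\[
\|D(v-W_{p^{(k+1)}})\|_\rho\le M(\rho/r_k)^{\gamma'}+(C_0+1)|p|\le C_1M(\rho/r_k)^{\gamma'}.
\]
For $r_{k+1}\le\rho\le r_k$,
\[
\|D(v-W_{p^{(k+1)}})\|_\rho\le\theta^{-(n+2)/2}\delta M+\epsilon_0|p|\le C_1\theta^{\gamma'}M.
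\]
Hence $M_{k+1}\le C_1\theta^{\gamma'}M$, which proves \eqref{rec}. The quantity $X_k=|p^{(k)}|+2C_0M_k$ then satisfies
\[
X_{k+1}\le\big(1+C\eta(Kr_k)\big)X_k+Cd(Kr_k),
\]
and \eqref{gron} follows.
\end{proof}

\section{Estimates of $|u|$ and $|Du|$}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let the origin lie in $\Omega_{j_0}$, and let $\rho_2\le\rho_1$ be a small constant to be fixed below. The numbers $\inf\{\rho:\Gamma_j\cap Q_\rho\ne\emptyset\}$ divide $(0,\rho_2]$ into at most $L+1$ intervals $(r_-,r_+]$. On each of them the set of active interfaces is constant. We shall prove that
\begin{equation}\label{claim}
\|Du\|_\rho\le C\big(\|Du\|_{r_+}+1\big)\qquad\text{for }r_-<\rho\le r_+.
\end{equation}
Starting from \eqref{start} and using \eqref{claim} at most $L+1$ times, we then get $\|Du\|_\rho\le C$ for all $\rho\le\rho_2$. The theorem follows by Lebesgue differentiation.

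In the rest of the proof $r_-<\rho\le r_+$. Put
\[
\varepsilon(\rho)=\Big(\frac{r_-}\rho\Big)^{1/2}+\rho^\kappa,\qquad\tilde\sigma(\rho)=\sum_{i\ge0}2^{-i}\sigma_*\big(\min\{2^i\rho,r_+\}\big).
\]

{\bf Step 1: reduction to two phases.} Suppose that some interface is active. We use the notation of Lemma \ref{freeze}, and write $y=\nu\cdot x$. Letting $\rho\downarrow r_-$ in part (i) of that lemma gives $|h_j(0)|\le Cr_-$ for the active $j$. So within $Q_\rho$ all active interfaces lie in the slab $|y|\le C(r_-+\rho^{1+2\kappa})$, whose relative measure is at most $C\varepsilon(\rho)^2$.

Let $(\bar A,\bar g,B)$ be equal to $(A_a(0,t),g_a(0,t),B_a)$ for $y>0$, and to $(A_b(0,t),g_b(0,t),B_b)$ for $y<0$. Then
\[
\|A-\bar A\|_\rho+\|g-\bar g\|_\rho\le C\varepsilon(\rho).
\]
Let $c=(p_a-p_b)\nu$ and $\ell_p=p_bx+c\max\{y,0\}$. By Lemma \ref{freeze}(i), $|p_a-p_b-c\otimes\nu|\le Cr_-^{2\kappa}|p|$. Therefore $\|D\ell_p-\bp\|_\rho\le C\varepsilon(\rho)|p|$. Moreover
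\[
\Div(\bar AD\ell_p)=\psi_p(t)\delta_0(y),
\]
where $\psi_p$ is the jump of $\nu\cdot\bar AD\ell_p$. Summing the first bound of Lemma \ref{freeze}(iii) over the active interfaces gives
\[
|\psi_p(t)|\le C\min\{\omega_*(\rho),\sigma_*(\rho)\}|p|\qquad\text{for }|t|<\rho^2.
\]

{\bf Step 2: approximate solutions.} Let $\phi$ be given by Lemma \ref{corr} with $\psi=\psi_p$ and $r=r_+$. In $Q_\rho$ it satisfies
\[
|\phi_y|\le C\min\{\omega_*(r_+),\tilde\sigma(\rho)\}|p|.
\]
The function $W_p=\ell_p+\phi$ solves $\partial_tW_p-\Div(ADW_p)=\Div G_p$ with
\[
G_p=(\bar A-A)DW_p+\big[(mB-\bar A^{\nu\nu})\phi_y\big]\otimes\nu.
\]
Using Lemma \ref{freeze}(ii) for the last term, we obtain
\begin{equation}\label{Wp5}
\begin{split}
\|DW_p-\bp\|_\rho&\le C\big(\varepsilon(\rho)+\omega_*(r_+)\big)|p|,\\
\|G_p\|_\rho&\le\eta(\rho)|p|,\qquad\eta(\rho):=C\big(\varepsilon(\rho)+\omega_*(\rho)\tilde\sigma(\rho)\big).
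\end{split}
\end{equation}

Now repeat the construction with $p_j^*$ in place of $p_j$, obtaining a function $\ell^*$, and let $\psi$ be the jump of $\nu\cdot(\bar AD\ell^*-\bar g)$. By Lemma \ref{freeze}(iii), $|\psi(t)|\le C\sigma_*(\rho)$ for $|t|<\rho^2$. We obtain $W^*$ and $G^*$, the latter containing the additional term $g-\bar g$, such that
\begin{equation}\label{Ws5}
\partial_tW^*-\Div(ADW^*-g)=\Div G^*,\qquad|DW^*|\le C,\qquad\|G^*\|_\rho\le C\eta(\rho).
\end{equation}

If no interface is active, take $W_p=px$, $G_p=(A_{j_0}(0,t)-A)p$, $W^*=0$ and $G^*=g-g_{j_0}(0,t)$. Then \eqref{Wp5} and \eqref{Ws5} hold as well.

{\bf Step 3: iteration.} Fix $\rho_2$ so small, and $K_1\ge1$ so large, that the first bound in \eqref{Wp5} is at most $\epsilon_0|p|$ for $\rho>\underline r:=K_1r_-$. If $r_+$ is at most a fixed multiple of $r_-$, then \eqref{claim} is trivial. Otherwise apply Proposition \ref{iter} to $v=u-W^*$, with $\bar r=r_+$ and $p^{(0)}=0$. Here $d(\rho)\le C\eta(\rho)$ and $M_0\le C(\|Du\|_{r_+}+1)$.

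The sum of $\varepsilon(Kr_k)$ over the indices with $r_k>\underline r$ is bounded by $C$. Since $\omega_*$ and $\sigma_*$ are bounded and nondecreasing,
\begin{align*}
\sum_k\omega_*(Kr_k)\tilde\sigma(Kr_k)&\le\sum_{i\ge0}2^{-i}\sum_k(\omega_*\sigma_*)\big(\min\{2^iKr_k,r_+\}\big)\\
&\le C\sum_{i\ge0}2^{-i}\Big(i+1+\int_0^1\omega_*(\rho)\sigma_*(\rho)\frac{d\rho}\rho\Big),
\end{align*}
which is bounded by \eqref{dini}. Thus \eqref{gron} gives
\[
\|Du\|_{r_k}\le M_k+C|p^{(k)}|+C\le C\big(\|Du\|_{r_+}+1\big)\qquad\text{whenever }r_k>\underline r.
\]
Every $\rho\in(r_-,r_+]$ is comparable either to $r_+$ or to such an $r_k\ge\rho$. This proves \eqref{claim}.
\end{proof}

\section{H\"older Estimates of the Gradient}\label{sec6}

\subsection{Approximate Solutions with Curved Interfaces}

Flattening the interfaces, as in Section \ref{sec5}, loses H\"older exponent. We now place the jumps of $DW_p$ exactly on the $\Gamma_j$.

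\begin{lemma}\label{curved}
There are functions $W_p$, linear in $p$, and $W^*$ such that, in $Q_{\rho_0}$,
\[
\partial_tW_p-\Div(ADW_p)=\Div G_p,\qquad\partial_tW^*-\Div(ADW^*-g)=\Div G^*,
\]
and, in $Q_\rho$ for every $\rho\le\rho_0$,
\begin{align*}
|DW_p-\bp|&\le C\rho^\gamma|p|,&|G_p|&\le C\eta_0(\rho)|p|,\\
|DW^*-\bp^*|&\le C\rho^\gamma,&|G^*|&\le C\big(\rho^\gamma+\sigma(\rho^2)\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\Gamma_j$ be active at scale $\rho_0$, and put $s_j=x_n-h_j(x',t)$ and $n_j=(-D'h_j,1)$. Choose $\zeta\in C_c^\infty(B_1'\times(0,1))$, even in $y'$ and of integral one. Set
\[
H(x',s,t)=\iint h_j(x'-sy',t-s^2\tau)\zeta(y',\tau)\,dy'd\tau.
\]
This mollification reproduces affine functions of $x'$. Subtract the first order Taylor polynomial of $h_j$ in $x'$ at $(x',t)$, and let the derivatives fall on the kernel. By (a) we get
\[
|H-h_j|\le C|s|^{1+\gamma},\qquad|H_s|+|D'H-D'h_j|\le C|s|^\gamma,\qquad|H_t|\le C|s|^{\gamma-1}.
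\]
For $\rho_0$ small, the equation $x_n=d_j+H(x',d_j,t)$ therefore defines a continuous function $d_j$ for $(x',t)\in Q'_{\rho_0}$ and $|s_j|\le C\rho_0$. It is smooth off $\Gamma_j$, it satisfies $\frac12\le d_j/s_j\le2$, and
\begin{equation}\label{dj}
|Dd_j-n_j|\le C|s_j|^\gamma,\qquad|\partial_td_j|\le C|s_j|^{\gamma-1}.
\end{equation}

Let $\chi_j=\one_{\{s_j>0\}}$ for $j>j_0$, and $\chi_j=-\one_{\{s_j<0\}}$ for $j\le j_0$. Then $\chi_j=0$ in $Q_\rho$ unless $\Gamma_j$ is active at scale $\rho$, in which case $|s_j|\le C\rho$ in $Q_\rho$. Write $p_j-p_{j-1}=c_j\otimes n_j(0)$ and define
\[
W_p=px+\sum_jc_j\,d_j\chi_j.
\]
Since $\bp=p+\sum_j(p_j-p_{j-1})\chi_j$, \eqref{dj} gives $|DW_p-\bp|\le C\rho^\gamma|p|$ in $Q_\rho$. It follows that
\[
ADW_p=F_{j_0}(t)+\sum_j(F_j-F_{j-1})(t)\chi_j+O(\rho^\gamma|p|)\qquad\text{in }Q_\rho.
\]
Because $D\chi_j=n_jD_n\chi_j$, we have
\[
\Div\big((F_j-F_{j-1})\chi_j\big)=D_n\big(n_j\cdot(F_j-F_{j-1})\chi_j\big).
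\]
By Lemma \ref{freeze}(iii), the function differentiated on the right is $O(\eta_0(\rho)|p|)$ in $Q_\rho$. Finally, $\partial_td_j$ is integrable across $\Gamma_j$ by \eqref{dj}, and $d_j$ vanishes on $\Gamma_j$. So
\[
\partial_t(d_j\chi_j)=\chi_j\partial_td_j=D_n\int_{h_j}^{x_n}\chi_j\,\partial_td_j\,dy_n,
\]
and the integral is $O(\rho^\gamma)$ in $Q_\rho$. Collecting these terms gives $G_p$. The construction of $W^*$ is the same, with $p_j^*$ and $F_j^*$ in place of $p_j$ and $F_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(i)}

Apply Proposition \ref{iter} to $v=u-W^*$, with the functions of Lemma \ref{curved}, $\underline r=0$, $p^{(0)}=0$, and $\bar r$ a small constant. Now $\eta(\rho)+d(\rho)\le C\rho^\gamma$. By \eqref{start} and \eqref{gron}, $|p^{(k)}|\le C$. Then \eqref{rec} gives $M_k\le Cr_k^\gamma$, and $p^{(k)}$ converges to some $p$ with $|p^{(k)}-p|\le Cr_k^\gamma$.

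Put $P_i=p_i+p_i^*$. We have shown that, for every $z\in Q_{1/2}$ off the interfaces, there are matrices $P_i(z)$ such that $|P_i(z)|\le C$,
\begin{equation}\label{Pchain}
P_i(z)=R_i(z_i)P_{i-1}(z)+J_i(z_i),
\end{equation}
and
\begin{equation}\label{camp}
\frac1{|Q_\rho|}\int_{Q_\rho(z)}\Big|Du-\sum_iP_i(z)\one_{\Omega_i}\Big|^2\le C\rho^{2\gamma}\qquad\text{for }0<\rho\le\bar r.
\end{equation}
Here $z_i$ is the point of $\Gamma_i$ with the same $(x',t)$ as $z$. In particular $Du(z)=P_j(z)$ for almost every $z\in\Omega_j\cap Q_{1/2}$, and $|Du|\le C$.

Let $z,\tilde z\in\Omega_j\cap Q_{1/2}$ be at distance $\rho\le\bar r/2$, with $\tilde t\le t$. Then $Q_\rho(\tilde z)\subset Q_{2\rho}(z)$. Some layer $\Omega_i$ fills at least the fraction $1/(L+1)$ of $Q_\rho(\tilde z)$. Using \eqref{camp} at both points, we get
\[
|P_i(z)-P_i(\tilde z)|\le C\rho^\gamma.
\]
Every interface $\Gamma_l$ between $\Omega_i$ and $\Omega_j$ meets $Q_\rho(\tilde z)$. The values of $R_l^{\pm1}$ and $J_l$ at $z_l$ and at $\tilde z_l$ differ by at most $C\rho^\gamma$. So \eqref{Pchain} carries the last estimate from the index $i$ to the index $j$, however thin $\Omega_j$ may be. Thus $|P_j(z)-P_j(\tilde z)|\le C\rho^\gamma$, which proves (i). \qed

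\subsection{Proof of Theorem \ref{thm2}(ii)}

Take $z_0=0$ and $j_0=j-1$. We work in a neighborhood which meets no interface other than $\Gamma_j$.

\begin{lemma}\label{trace}
Let $u$ be a solution of \eqref{sys} which is regular at $0$. Near $0$, the restrictions $Du^\pm$ of $Du$ to the two sides of $\Gamma_j$ are $C^{\gamma,\gamma/2}$, and
\begin{equation}\label{law}
Du^+=R_jDu^-+J_j\qquad\text{on }\Gamma_j,\text{ for almost every }t.
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may depend on $u$. Any two points on the same side, at distance $\rho$, are within $C\rho$ of a cylinder $B_\rho(\bar x)\times(s,t)$ lying on that side, where $s\le t$ are their times. Let $\varphi$ be a standard mollifier supported in $B_\rho(\bar x)$. Test \eqref{sys} with $D\varphi$. Since $ADu-g$ is $C^\gamma$ in $x$ and $\int D^2\varphi=0$, we get
\[
\Big|\int\big(Du(\cdot,t)-Du(\cdot,s)\big)\varphi\Big|\le C\rho^\gamma.
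\]
Together with the H\"older continuity in $x$, this proves the first assertion.

Let the time of $z\in\Gamma_j$ be a Lebesgue point of all $A_i$ and $g_i$, regarded as functions of $t$ with values in the continuous functions of $x$. Rescale $u$ about $z$ as in Lemma \ref{pert}. A subsequence converges to a solution of a system with a flat interface, with constant $A$ and $g$ on each side, and with $f=0$. Its gradient is $Du^\pm(z)$ on the two sides. So it is a continuous piecewise linear function of $x$ plus a function of $t$. Continuity shows that $Du^+(z)-Du^-(z)=c\otimes\nu_j$ for some $c$. The normal flux cannot jump, because a function of $t$ cannot balance a measure carried by the interface. These two facts are \eqref{law}.
\end{proof}

Let $\bar r$ be small. The functions $W_p$ of Lemma \ref{curved} are also defined for small positive times. Let $u_p$ solve the system with $f=g=0$ in $B_{\bar r}\times(-\bar r^2,\bar r^2)$, with $u_p=W_p$ on the parabolic boundary. By hypothesis $u_p$ is regular at $0$. We claim that the linear map $p\mapsto Du_p^-(0)$ is injective.

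Let $p\ne0$ and $\eta=C\eta_0(\bar r)$, which tends to $0$ with $\bar r$. Apply Proposition \ref{iter} to $v=u_p$, with $\underline r=0$, $p^{(0)}=p$ and $d=0$. The energy inequality for $u_p-W_p$ gives $M_0\le C\eta|p|$. If $C'$ is a large constant and then $\eta$ is small, induction in \eqref{rec} gives
\[
M_k\le C'\eta|p^{(k)}|,\qquad|p^{(k+1)}|\ge(1-C\eta)|p^{(k)}|.
\]
By \eqref{C0} and Lemma \ref{curved}, it follows that for small $\bar r$
\begin{equation}\label{lower}
\|Du_p\|_{r_k}\ge\frac{|p^{(k)}|}{2C_0}\ge\frac{(1-C\eta)^k|p|}{2C_0}.
\end{equation}
Fix $\bar r$ so small that also $1-C\eta>\theta^\gamma$.

Since $R_j$ is continuous, $Du_p^+=R_jDu_p^-$ holds at all points of $\Gamma_j$ near $0$. If $Du_p^-(0)=0$, then $Du_p^+(0)=0$ as well, and Lemma \ref{trace} gives $\|Du_p\|_{r_k}=O(\theta^{k\gamma})$. This contradicts \eqref{lower} and proves the claim.

Define linear maps $U^\pm(z)$ on $\R^{N\times n}$ by $U^\pm(z)p=Du_p^\pm(z)$. They are $C^{\gamma,\gamma/2}$ on $\Gamma_j$ near $0$, and $U^-$ is invertible there by the claim. So $R_j=U^+(U^-)^{-1}$ is $C^{\gamma/2}$ in time. The assertion on $J_j$ now follows from \eqref{law}. \qed

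\begin{proof}[Proof of Corollary \ref{cor}]
For each $t$, extend $A$ and $g$ from each subdomain as H\"older functions of $x$. By \eqref{RJ}, $R_j$ and $S_j$ are locally Lipschitz functions of $\mathcal A$, and $J_j$ is the product of $\psi$ with such a function. So (d) holds with the corresponding moduli; in the first case of (i) we take $\sigma$ constant. The corollary follows from Theorems \ref{thm1} and \ref{thm2}(i) by scaling and covering.
\end{proof}

\section{Counterexamples}\label{sec7}

In this section $n=1$, $E(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$, and $\|\cdot\|$ is the norm of $X=L^2(\R,e^{-|x|}dx)$. Cauchy problems on $\R$ are solved in $X$, where the usual energy estimates hold; one tests with $ue^{-|x|}$.

\subsection{Proof of Theorem \ref{thm3}(i)}

Fix $\chi\in C_c^\infty(-1,-\frac12)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. We first show that one short pulse in the coefficient increases the slope at the origin.

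\begin{lemma}\label{pulse}
Let $0\le\epsilon\le1$, $\beta\ge0$, $I\ge0$ and $0<\tau\le\frac12$. Let $u$ solve
\[
u_t-u_{xx}=\big(\chi(t)(\epsilon u_x+\beta)\one_{\{x>0\}}\big)_x\quad\text{for }-1<t\le0,
\]
with $u(x,-1)=Ix+e(x)+{\rm const}$, where $e\in X$ and $\int e(x)E_x(x,1)\,dx=0$. Put
\[
\mu=\beta+\epsilon I,\qquad I'=u_x(0,0),\qquad e'(x)=\tau^{-1}\big(u(\tau x,-\tau^2)-u(0,0)\big)-I'x.
\]
Then $\int e'(x)E_x(x,1)\,dx=0$, and there are $c_*,C_*>0$, depending only on $\chi$, such that
\[
I'\ge I+c_*\epsilon\mu-C_*\epsilon\big(\|e\|+\epsilon\mu\big),\qquad\|e'\|\le C_*\tau\big(\mu+\|e\|\big).
\]
\end{lemma}

\begin{proof}
Let $w(x,t)=\int_{-1}^tE(x,t-s)\chi(s)\,ds$, so that $w_t-w_{xx}=\chi\delta_0$. Write $u=Ix+\mu w+\zeta+{\rm const}$. Then
\[
\zeta_t-\zeta_{xx}=\epsilon\big(\chi(\mu w_x+\zeta_x)\one_{\{x>0\}}\big)_x,\qquad\zeta(\cdot,-1)=e.
\]
By the energy estimate, $\sup_t\|\zeta\|$ and $(\int\|\zeta_x\|^2dt)^{1/2}$ are at most $C(\|e\|+\epsilon\mu)$. Since $w$ is even, $w_x(0,0)=0$. By Duhamel's formula and the condition on $e$,
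\[
I'=I+\epsilon\int_{-1}^{-1/2}\chi(t)\int_0^\infty E_{xx}(x,-t)(\mu w_x+\zeta_x)\,dx\,dt.
\]
The term with $\zeta_x$ is $O(\epsilon(\|e\|+\epsilon\mu))$. For the other term we use the Gaussian integral
\[
\int_0^\infty E_{xx}(x,t_1)E_x(x,t_2)\,dx=\frac{t_1-t_2}{8\pi\sqrt{t_1t_2}\,(t_1+t_2)^2}
\]
with $t_1=-t$ and $t_2=t-s$. For $s<t$ in the support of $\chi$ we have $t_1>\frac12>t_2$. So this term equals $c_*\epsilon\mu$ with $c_*>0$.

For $t>-\frac12$, $u$ solves the heat equation. This gives the condition on $e'$. It also gives, by interior estimates,
\[
|u_t|+|u_{xx}|\le C(\mu+\|e\|)e^{|x|/2}\qquad\text{for }-\tfrac14\le t\le0.
\]
By Taylor's formula, $|e'(x)|\le C\tau(\mu+\|e\|)(1+x^2)e^{\tau|x|/2}$, and the bound for $\|e'\|$ follows.
\end{proof}

Fix $\tau\le\frac12$ with $2C_*\tau\le1$ and $8C_*^2\tau\le c_*$. For a small $c>0$, let $\epsilon_k=c\,\omega(\tau^{2k})$ and $\beta_k=c\,\sigma(\tau^{2k})$. If $\sigma=\omega$, we may instead take $\beta_k=0$. Define
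\[
A=1+\one_{\{x>0\}}\sum_{k\ge0}\epsilon_k\chi(\tau^{-2k}t),\qquad g=-\one_{\{x>0\}}\sum_{k\ge0}\beta_k\chi(\tau^{-2k}t).
\]
The pulses have disjoint supports. By concavity, $\omega(s_0)\min\{1,s/s_0\}\le\omega(s)$ for all $s,s_0>0$, and likewise for $\sigma$. So (d) holds when $c$ is small. We also require $\epsilon_0\le\min\{1,c_*/(4C_*)\}$.

Let $u$ solve \eqref{sys} on $\R\times(-1,0]$ with $u(x,-1)=x$. Apply Lemma \ref{pulse} to each pulse in turn, after parabolic rescaling. This gives $I_k$, $e_k$ and $\mu_k=\beta_k+\epsilon_kI_k$, with $I_0=1$, $e_0=0$ and
\[
I_k=\int u_x(x,-\tau^{2k})E(x,\tau^{2k})\,dx.
\]
Put $Y_k=I_k-2C_*\epsilon_k\|e_k\|$. As long as $I_k\ge1$, the lemma and $\epsilon_{k+1}\le\epsilon_k$ give
\begin{align*}
Y_{k+1}&\ge I_k+\tfrac34c_*\epsilon_k\mu_k-C_*\epsilon_k\|e_k\|-2C_*^2\tau\epsilon_k\big(\mu_k+\|e_k\|\big)\\
&\ge Y_k+\tfrac12c_*\epsilon_k(\beta_k+\epsilon_k).
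\end{align*}
By induction, $I_k\ge Y_k\ge1$ for all $k$. Since \eqref{dini} fails, $\sum\epsilon_k(\beta_k+\epsilon_k)=\infty$, and so $I_k\to\infty$.

For $|x|\ge r$ and $t\ge-\frac12$, interior estimates give $|u_x|\le C_re^{|x|/2}$. This region therefore contributes $o(1)$ to $I_k$. Hence $u_x$ is unbounded in $Q_r$. \qed

\subsection{Proof of Theorem \ref{thm3}(ii)}

Let $l=31$, and let $a(x)=l^2$ for $x>0$ and $a(x)=1$ for $x<0$. Put $L_1=\partial_x^2$ and $L_2=\partial_x(a\,\partial_x)$. For $w=(w^1,w^2)$ and $0<\epsilon\le l^{-2}$, we alternate the two systems
\begin{align*}
{\rm(I)}\qquad&w^2_t=L_2w^2,&&\big(w^1+\tfrac12w^2\big)_t=L_1w^1,\\
{\rm(II)}\qquad&w^1_t=L_1w^1,&&\big(w^2+\tfrac12w^1\big)_t=\epsilon L_2w^2.
\end{align*}
Both have the form $Hw_t=(P\operatorname{diag}(1,a)w_x)_x$, where
\[
H=\begin{pmatrix}1&\frac12\\ \frac12&1\end{pmatrix},\qquad
P_{\rm I}=\begin{pmatrix}1&0\\ \frac12&\frac34\end{pmatrix},\qquad
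P_{\rm II}=\begin{pmatrix}\frac34&\frac\epsilon2\\0&\epsilon\end{pmatrix}.
\]
In both cases $P\operatorname{diag}(1,a)$ is positive definite. So $u=H^{1/2}w$ solves \eqref{sys} with $A=H^{-1/2}P\operatorname{diag}(1,a)H^{-1/2}$, and (b), (c) hold. The map $R_1=A_1^{-1}A_0$ does not depend on $P$, and hence does not depend on $t$.

Let $\mathcal X$ be the quotient of $X\times X$ by the constants. For $s,\tau\in(0,1)$ define a bounded operator $\mathcal T$ on $\mathcal X$ as follows: run (I) for time $s$, then (II) for time $1$, and then rescale by $w\mapsto\tau^{-1}w(\tau\,\cdot)$. We show that $\mathcal T$ can have a real eigenvalue of modulus greater than one.

{\bf Step 1: a limit of finite rank.} Let $\hat w$ be the state after (I), starting from $w$. System (I) generates an analytic semigroup on $X\times X$. So $\hat w$, $\hat w_x$ and $L_i\hat w^i$ are bounded in $X$ by $C_s\|w\|$.

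During (II) we have $w^1=e^{tL_1}\hat w^1$, and $Z=w^2+\frac12w^1-\hat w^2-\frac12\hat w^1$ solves
\[
Z_t-\epsilon L_2Z=\epsilon L_2\big(\hat w^2+\tfrac12\hat w^1-\tfrac12w^1\big),\qquad Z(\cdot,0)=0.
\]
The energy estimate gives $\|Z(\cdot,1)\|\le C_s\sqrt\epsilon\,\|w\|$. Thus, as $\epsilon\to0$, the state after (II) converges, uniformly for $\|w\|\le1$, to
\[
w^\sharp=\big(e^{L_1}\hat w^1,\ \hat w^2+\tfrac12\hat w^1-\tfrac12e^{L_1}\hat w^1\big).
\]
On each half line $w^\sharp_{xx}$ is bounded in $X$. Hence
\[
|w^\sharp(x)-w^\sharp(0)-w^\sharp_x(0\pm)x|\le C_s|x|^{3/2}e^{|x|/2}\|w\|\qquad\text{for }\pm x>0.
\]
Letting first $\epsilon\to0$ and then $\tau\to0$, we see that $\mathcal T$ converges in operator norm to the operator $\mathcal T_s$ given by $(\mathcal T_sw)(x)=w^\sharp_x(0\pm)x$ for $\pm x>0$.

{\bf Step 2: its spectrum.} The range of $\mathcal T_s$ lies in the span of
\[
(x,0),\qquad(0,x/a),\qquad w^\circ=(0,\,l|x|/\sqrt a).
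\]
The first two are stationary solutions of both systems and are fixed by $\mathcal T_s$. The jump of $aw^2_x$ at $0$ vanishes for them, and equals $l(l+1)$ for $w^\circ$. So the remaining eigenvalue $\mu_s$ on this span is the jump for $\mathcal T_sw^\circ$, divided by $l(l+1)$. Now $a\hat w^2_x$ and $\hat w^1_x$ are continuous. Therefore, starting from $w^\circ$,
\[
\mu_s=\frac{l^2-1}{2l(l+1)}\Big(\hat w^1_x(0)-(e^{L_1}\hat w^1)_x(0)\Big).
\]

The solution of (I) with initial value $w^\circ$ has $w^2=lU(x/\sqrt a,t)$, where $U$ solves the heat equation with initial value $|x|$. Since $U_t=2E$,
\[
w^1_t-w^1_{xx}=-lE(x/\sqrt a,t),\qquad w^1(\cdot,0)=0.
\]
For $c>0$, integration in $y$ and the substitution $t=s\sin^2\vartheta$ give
\[
\int_0^s\!\!\int_0^\infty E_x(-y,s-t)E(y/c,t)\,dy\,dt
=\frac{c^2}{2\pi}\int_0^{\pi/2}\frac{\sin^2\vartheta\,d\vartheta}{c^2\sin^2\vartheta+\cos^2\vartheta}=\frac c{4(c+1)}.
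\]
We use this with $c=l$ for $y>0$, and with $c=1$ and the opposite sign for $y<0$. The result is
\[
\hat w^1_x(0)=-\frac{l(l-1)}{8(l+1)}\qquad\text{for every }s.
\]
As $s\to0$, $\hat w^1\to0$ in $X$, so $(e^{L_1}\hat w^1)_x(0)\to0$. Consequently
\[
\mu_s\longrightarrow-\frac{(l-1)^2}{16(l+1)}=-\frac{225}{128}.
\]

{\bf Step 3: blow-up.} Fix $s$ with $\mu_s<-1$. Then $\mu_s$ is an isolated, algebraically simple eigenvalue of the finite rank operator $\mathcal T_s$. By Step 1, for suitable fixed $\tau$ and $\epsilon$, the real operator $\mathcal T$ has a real eigenvalue $\mu<-1$. Let $w_0$ be a real eigenfunction; it is not constant.

Start from $w_0$, and for $k=0,1,2,\dots$ run (I) for time $s\tau^{2k}$ and then (II) for time $\tau^{2k}$. The total time is finite and greater than one, and we translate it to end at $t=0$. The coefficients are uniformly parabolic, so the energy estimate holds up to $t=0$. At the beginning of the $k$th cycle,
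\[
w=(\mu\tau)^kw_0(\tau^{-k}x)+{\rm const}.
\]
Since $|\mu|>1$, the gradient is unbounded in every $Q_r$. \qed

\end{document}
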